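\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\crit}{crit}
\newcommand{\CD}{\mathscr{C}(D)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[On cuts in ultraproducts of linear orders: a short proof]{On cuts in ultraproducts of linear orders:\\ a short proof of the global bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a proper class of supercompact cardinals, Golshani and Shelah obtained a model in which, for every ultrafilter $D$ on any cardinal $\kappa$, both members of each pair in the cut spectrum $\CD$ are below $2^{2^\kappa}$. We give a short proof, by comparing two mutually generic elementary embeddings. It yields the optimal bound $\kappa^+$.
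\end{abstract}

\maketitle

\section{Introduction}

To an ultrafilter $D$ on an infinite cardinal $\kappa$ one attaches the class $\CD$ of cofinalities of the cuts that $D$ creates in ultrapowers of saturated linear orders. Its part up to $2^\kappa$ was studied by Malliaris and Shelah \cite{MS}, and its part above $2^\kappa$ by Golshani and Shelah \cite{GS1}, \cite{GS2}. The main consistency theorem of \cite{GS1}, Theorem 5.21 there, says that from a proper class of supercompact cardinals one can force that $\lambda_1+\lambda_2<2^{2^\kappa}$ for all $\kappa$, all ultrafilters $D$ on $\kappa$ and all $(\lambda_1,\lambda_2)\in\CD$.

This paper gives a short proof of that theorem, in two steps:
\begin{itemize}
\item If a forcing $\RR$ adds an elementary embedding with critical point above $\kappa$ which is discontinuous at $\lambda$, and $\RR\times\RR$ adds no $\kappa$-sequences, then $\lambda$ is not the larger member of a pair in $\CD$ (Lemma \ref{key}).
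\item From a proper class of supercompact cardinals one can force that $\lambda_1+\lambda_2\leq\kappa^+$ for all $\kappa$, $D$ and $(\lambda_1,\lambda_2)$ as above (Theorem \ref{main}).
\end{itemize}
As $\kappa^+\leq 2^\kappa<2^{2^\kappa}$, the second statement contains the theorem of Golshani and Shelah.

Most of the work in \cite[Section 5]{GS1} goes into Lemmas 5.1 and 5.12, which show that further Cohen forcing leaves a cut unfilled. They rest on a $\Delta$-system style analysis of conditions, on completions of linear orders, and on an earlier theorem about asymmetric cuts. We replace all of this by one observation. A generic embedding determines an initial segment of the order at each coordinate $i<\kappa$. Take two mutually generic embeddings. Where their segments differ, a point of the order lies between them. Where they agree, the segment is in the ground model, and saturation supplies a point. Together these points fill the cut. No result of \cite{GS1} or \cite{GS2} is used, and the continuum function of the final model need not be computed.

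The rest of the argument follows known lines. Preparing the supercompact cardinals, forcing with an Easton product, and looking at a term of $j(\bar f)$ beyond $j[\lambda]$ all come from \cite{GS1}. Cuts given coordinatewise by initial segments are the internal cuts of \cite{GS2}. Lifting an embedding through a product of L\'evy collapses is standard in work on the narrow systems of Magidor and Shelah \cite{MaSh}; see \cite[Lemma 5.1]{LH3} and \cite[Lemma 9]{HM}. Our choice of forcing is modelled on Lambie-Hanson's global results for such systems \cite{LH1}, \cite{LH2}, where the same threshold $\kappa^+<\lambda$ occurs. Comparing mutually generic objects is an old device \cite{So1}, and distributivity of the square of a forcing is used, for instance, in \cite{LH4}. What we add is their application to cuts in Lemma \ref{key}.

We next fix the terminology. As in \cite{GS1}, dense linear orders have no endpoints. For infinite $\lambda$, such an order $J$ is $\lambda^+$-saturated exactly when, for all possibly empty $A,B\subseteq J$ of size at most $\lambda$ with $A<B$, some $t\in J$ satisfies $A<t<B$.

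\begin{definition}
A pair $(\lambda_1,\lambda_2)$ belongs to $\CD$ if, for some $(\lambda_1+\lambda_2)^+$-saturated dense linear order $J$, the ultrapower $J^\kappa/D$ splits into an initial segment of cofinality $\lambda_1$ and a final segment of coinitiality $\lambda_2$.
\end{definition}

Membership is thus \emph{witnessed} by $J$, a $<_D$-increasing sequence $\bar f=\langle f_\alpha:\alpha<\lambda_1\rangle$ and a $<_D$-decreasing sequence $\bar g=\langle g_\beta:\beta<\lambda_2\rangle$ in $J^\kappa$, such that $f_\alpha<_Dg_\beta$ for all $\alpha,\beta$, and no $h\in J^\kappa$ is $<_D$-above every $f_\alpha$ and $<_D$-below every $g_\beta$. Reversing $J$ shows that $\CD$ is symmetric.

A forcing is $\tau$-closed ($\tau$-directed closed) if its descending sequences (directed subsets) of size less than $\tau$ have lower bounds. For regular $\theta$ and an interval $I$ of ordinals, $\Col(\theta,I)$ is the set of partial functions $p$ on $I\times\theta$ of size less than $\theta$ with $p(\gamma,\nu)<\gamma$, ordered by reverse inclusion. It is $\theta$-directed closed. The L\'evy collapse $\Col(\theta,{<}\mu)=\Col(\theta,[0,\mu))$ leaves no cardinals strictly between $\theta$ and $\mu$, and it is $\mu$-c.c.\ if $\mu>\theta$ is inaccessible \cite[Chapter 15]{J}. A supercompact cardinal $\mu$ is \emph{indestructible} if it stays supercompact after every $\mu$-directed closed set forcing.

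We use three standard facts about forcing. The first is also the starting point of the proof in \cite{GS1}.

\begin{fact}[Laver \cite{La}; for a proper class, see Apter \cite{A}]\label{laver}
There is a class forcing which preserves $\mathrm{ZFC}$ and makes every supercompact cardinal of the ground model indestructibly supercompact.
\end{fact}

\begin{fact}[Easton]\label{easton}
Let $\tau$ be regular and uncountable, let $\mathbb S$ be a $\tau$-c.c.\ set forcing and let $\mathbb T$ be $\tau$-closed. Then every sequence of ordinals of length less than $\tau$ in $V^{\mathbb S\times\mathbb T}$ lies in $V^{\mathbb S}$. An Easton support class product which factors in this way for arbitrarily large $\tau$ preserves $\mathrm{ZFC}$.\footnote{See \cite[Lemma 15.19]{J} and the treatment of class forcing that follows it. There $\tau$ is a successor cardinal, but the proofs use only its regularity.}
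\end{fact}

\begin{fact}[Solovay \cite{So1}]\label{mutual}
If $H_0\times H_1$ is $\RR\times\RR$-generic over $W$ and $X\in W$, then every subset of $X$ in $W[H_0]\cap W[H_1]$ belongs to $W$.
\end{fact}

\section{On $\CD$ being small: two generic embeddings}

\begin{lemma}\label{key}
Let $W$ be a model of $\mathrm{ZFC}$ in which $D$ is an ultrafilter on $\kappa$, $\lambda>\kappa$ is regular and $\RR$ is a set forcing. Suppose that:
\begin{itemize}
\item[$(\alpha)$] for every $\RR$-generic $H$ over $W$, there is in $W[H]$ an elementary embedding $j$ of $W$ into a transitive class, with $\crit(j)>\kappa$ and $\sup j[\lambda]<j(\lambda)$;
\item[$(\beta)$] $\RR\times\RR$ adds no $\kappa$-sequences of ordinals to $W$.
\end{itemize}
Then in $W$ there is no $\sigma\leq\lambda$ with $(\lambda,\sigma)\in\CD$.
\end{lemma}

\begin{proof}
Assume that $J,\bar f,\bar g$ witness $(\lambda,\sigma)\in\CD$ in $W$. For $i<\kappa$ let
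\[
X_i=\{f_\alpha(i):\alpha<\lambda\}\cup\{g_\beta(i):\beta<\sigma\},
\]
a subset of $J$ of size at most $\lambda$.

Let $H$ and $j$ be as in $(\alpha)$. Every $A\subseteq\kappa$ in $W[H]$ lies in $W$ by $(\beta)$, and $j(A)=A$. Hence $j(D)=D$. Put $\delta=\sup j[\lambda]$ and $b=j(\bar f)_\delta$. By elementarity,
\[
j(f_\alpha)<_D b<_D j(g_\beta)\qquad(\alpha<\lambda,\ \beta<\sigma).
\]
In $W[H]$ define, for $i<\kappa$, the initial segment
\[
L_i=\{x\in X_i: j(x)<_{j(J)}b(i)\}
\]
of $X_i$. Since $j(f)(i)=j(f(i))$ for $f\in J^\kappa$, we have for all $\alpha<\lambda$ and $\beta<\sigma$
\[
\{i:f_\alpha(i)\in L_i\}\in D,\qquad \{i:g_\beta(i)\notin L_i\}\in D.\tag{$*$}
\]

Now let $H_0\times H_1$ be $\RR\times\RR$-generic over $W$, and let $\langle L^0_i:i<\kappa\rangle$ and $\langle L^1_i:i<\kappa\rangle$ be obtained in this way from $H_0$ and $H_1$. In $W[H_0\times H_1]$ choose, for each $i<\kappa$, a point $h(i)\in J$ with
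\[
L^0_i\cap L^1_i\ <\ h(i)\ <\ X_i\setminus(L^0_i\cup L^1_i).\tag{$**$}
\]
If $L^0_i\neq L^1_i$, any point lying in exactly one of the two segments will do. If $L^0_i=L^1_i$, this set belongs to $W$ by Fact \ref{mutual}, so the saturation of $J$ in $W$ gives a point.

By $(\beta)$, $h\in W$. By $(*)$ and $(**)$, $h$ is $<_D$-above every $f_\alpha$ and $<_D$-below every $g_\beta$. This contradicts the choice of $\bar f$ and $\bar g$.
\end{proof}

The case of trivial $\RR$ recovers \cite[Theorem 2.11 and Corollary 2.21]{GS1}.

\begin{corollary}
If $D$ is an ultrafilter on $\kappa$ and $\mu>\kappa$ is strongly compact, then $\CD\subseteq\mu\times\mu$.
\end{corollary}

\begin{proof}
Every regular $\lambda\geq\mu$ carries a uniform $\mu$-complete ultrafilter. Its ultrapower embedding has $\crit(j)\geq\mu$ and $\sup j[\lambda]\leq[\mathrm{id}]<j(\lambda)$.
\end{proof}

\section{The global consistency result}

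Assume that there is a proper class of supercompact cardinals. By Fact \ref{laver} we may pass to an extension, from now on called $V$, with a proper class of indestructible ones. Define regular cardinals $\theta_\xi$ by recursion:
\begin{itemize}
\item $\theta_0=\aleph_0$;
\item $\theta_{\xi+1}$ is the least indestructibly supercompact cardinal above $\theta_\xi$;
\item for limit $\xi$, $\theta_\xi$ is the least regular cardinal $\geq\sup_{\zeta<\xi}\theta_\zeta$.
\end{itemize}
Let $\PP$ be the Easton support product of the forcings
\[
\QQ_\xi=\Col(\theta_\xi,{<}\theta_{\xi+1}),\qquad \xi\in\mathrm{Ord}.
\]
So supports are sets $a$ with $|\{\xi\in a:\theta_\xi<\tau\}|<\tau$ for all regular $\tau$. Let $G$ be $\PP$-generic over $V$. Subscripts on $\PP$ and $G$ denote restriction to an interval of coordinates. In $V$ we have:
\begin{itemize}
\item[$(a)$] every infinite regular cardinal lies in some interval $[\theta_\zeta,\theta_{\zeta+1})$;
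\item[$(b)$] $\PP_{>\xi}$ and each $\PP_{(\xi,\eta)}$ are $\theta_{\xi+1}$-directed closed;
\item[$(c)$] $\PP_{<\xi}\in V_{\theta_{\xi+1}}$, and $\PP_{\leq\xi}=\PP_{<\xi}\times\QQ_\xi$ is $\theta_{\xi+1}$-c.c.
\end{itemize}
Here $(a)$ and $(b)$ are immediate from the definitions, and $(c)$ holds because $\theta_{\xi+1}$ is inaccessible and $\xi\leq\theta_\xi$. By Fact \ref{easton}, $V[G]=\bigcup_\eta V[G_{<\eta}]$ satisfies $\mathrm{ZFC}$.

\begin{lemma}\label{local}
In $V[G]$, suppose that $\kappa<\theta_\xi$ is an infinite cardinal, $D$ is an ultrafilter on $\kappa$ and $(\lambda_1,\lambda_2)\in\CD$. Then $\lambda_1+\lambda_2<\theta_{\xi+1}$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_\xi$ and $\mu=\theta_{\xi+1}$. By symmetry we may take $\lambda=\lambda_1\geq\lambda_2$. Assume toward a contradiction that $\lambda\geq\mu$. Choose $\eta>\xi$ so large that
\[
W=V[G_{<\eta}]
\]
contains $D$ and witnesses $J,\bar f,\bar g$. Being an ultrafilter, regularity, saturation of $J$ and the absence of a function filling the cut all pass down from $V[G]$ to $W$. So $(\lambda,\lambda_2)\in\CD$ holds in $W$, and it is enough to find a forcing $\RR$ as in Lemma \ref{key}.

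Let $V'=V[G_{(\xi,\eta)}]$, so that $W=V'[G_{\leq\xi}]$. By $(b)$, $\mu$ is supercompact in $V'$. Fix in $V'$ a $\lambda$-supercompactness embedding $j:V'\to M$; thus $\crit(j)=\mu$, $j(\mu)>\lambda$, and $M$ is closed under $\lambda$-sequences in $V'$. In $M$ the cardinal $j(\lambda)$ is regular and the set $j[\lambda]$ has order type $\lambda<j(\lambda)$. Hence $\sup j[\lambda]<j(\lambda)$.

The models $V$, $V'$ and $M$ have the same sequences of ordinals of length less than $\theta$, so they compute each $\Col(\theta,I)$ alike. Let
\[
\RR=\Col(\theta,[\mu,j(\mu)))\in V.
\]

\begin{claim}
$\RR$ satisfies clause $(\alpha)$ of Lemma \ref{key}.
\end{claim}

\begin{proof}
The embedding $j$ fixes $\PP_{<\xi}$ and each element of $\PP_{\leq\xi}$, as these have rank below $\mu$. Thus
\[
j(\PP_{\leq\xi})=\PP_{<\xi}\times\Col(\theta,{<}j(\mu))\cong\PP_{\leq\xi}\times\RR.
\]
If $H$ is $\RR$-generic over $W$, then $G_{\leq\xi}\times H$ is $j(\PP_{\leq\xi})$-generic over $V'$, hence over $M$, and it includes $j[G_{\leq\xi}]$. Therefore $\dot x^{G_{\leq\xi}}\mapsto j(\dot x)^{G_{\leq\xi}\times H}$ defines in $W[H]$ an elementary embedding $W\to M[G_{\leq\xi}\times H]$ which extends $j$.
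\end{proof}

\begin{claim}
$\RR$ satisfies clause $(\beta)$ of Lemma \ref{key}.
\end{claim}

\begin{proof}
Otherwise some extension of $W$ by $\RR\times\RR$ contains a sequence of ordinals $s\notin W$ of length $\rho\leq\kappa$. Take $\rho$ minimal, so that $\rho$ is a limit ordinal. It is regular in $V$: if not, $s$ would be the union of a shorter sequence of its proper initial segments, which are elements of $W$, and minimality would give $s\in W$.

By $(a)$, $\theta_\zeta\leq\rho<\theta_{\zeta+1}$ for some $\zeta$. Since $\rho<\theta$, we have $\theta_{\zeta+1}\leq\theta$. Now $s$ lies in an extension of $V$ by
\[
\PP_{\leq\zeta}\times\bigl(\PP_{(\zeta,\eta)}\times\RR\times\RR\bigr).
\]
In $V$ the first factor is $\theta_{\zeta+1}$-c.c.\ and the second is $\theta_{\zeta+1}$-closed. By Fact \ref{easton}, $s\in V[G_{\leq\zeta}]\subseteq W$, contrary to its choice.
\end{proof}

Lemma \ref{key} now gives $(\lambda,\lambda_2)\notin\CD$ in $W$, the desired contradiction.
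\end{proof}

\begin{theorem}\label{main}
Assume that there is a proper class of supercompact cardinals. Then some class forcing extension satisfies $\mathrm{ZFC}$ and the following: whenever $\kappa$ is an infinite cardinal, $D$ is an ultrafilter on $\kappa$ and $(\lambda_1,\lambda_2)\in\CD$, we have
\[
\lambda_1+\lambda_2\leq\kappa^+<2^{2^\kappa}.
\]
\end{theorem}

\begin{proof}
Work in $V[G]$, where no open interval $(\theta_\xi,\theta_{\xi+1})$ contains a cardinal. The cardinal $\kappa^+$ of $V[G]$ is regular in $V$, so by $(a)$ it equals some $\theta_\xi$. By Lemma \ref{local}, $\lambda_1+\lambda_2$ is a cardinal below $\theta_{\xi+1}$, and hence is at most $\theta_\xi=\kappa^+$.
\end{proof}

We close with two remarks which are not needed for the theorem.

\begin{remark}
The bound $\kappa^+$ cannot be lowered at any $\kappa$. By theorems of Keisler and Kunen \cite[Section 6.1]{CK}, there is a countably incomplete ultrafilter $D$ on $\kappa$ whose ultrapowers of linear orders are all $\kappa^+$-saturated. Let $J$ be a $(2^\kappa)^+$-saturated dense linear order containing $\omega$. Consider the cut of $J^\kappa/D$ just above the constants $n<\omega$, of cofinality $(\aleph_0,\lambda)$, say. Saturation gives $\lambda\geq\kappa^+$.

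Fix $e\in\omega^\kappa$ above all these constants. If $g\in J^\kappa$ is also above them, then so is the function $g'\leq_Dg$ given by $g'(i)=\max\{n\leq e(i):n\leq_Jg(i)\}$, where $\max\emptyset=0$. Hence $\lambda\leq|\omega^\kappa|=2^\kappa$, and $(\aleph_0,\lambda)\in\CD$.
\end{remark}

\begin{remark}
The bound $2^{2^\kappa}$ can also be obtained with Cohen forcing, as in \cite{GS1}, without collapsing any cardinal of the prepared model $V$. Let $\Add(\theta,I)$ consist of the partial functions from $I$ to $2$ of size less than $\theta$. With $\QQ_\xi=\Add(\theta_\xi,\theta_{\xi+1})$ and $\RR=\Add(\theta,[\mu,j(\mu)))$, the proof of Lemma \ref{local} is unchanged.

In $V$ we have $\theta_\xi^{<\theta_\xi}=\theta_\xi$ and $|\PP_{<\xi}|\leq\theta_\xi$ for every $\xi$. At singular limits this uses Solovay's theorem \cite{So2} that $2^\nu=\nu^+$ for singular strong limit $\nu$ above a strongly compact cardinal. So $\PP_{\leq\xi}$ is $\theta_\xi^+$-c.c., and by $(a)$ and Fact \ref{easton} all cofinalities are preserved.

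Given $\kappa$, let $\xi$ be least with $\kappa<\theta_\xi$. Either $\xi=\zeta+1$ and $2^\kappa\geq2^{\theta_\zeta}\geq\theta_\xi$ in $V[G]$, or $\xi$ is a limit and $\theta_\xi=\kappa^+\leq2^\kappa$. In both cases $2^{2^\kappa}\geq2^{\theta_\xi}\geq\theta_{\xi+1}$, and Lemma \ref{local} applies.
\end{remark}

\end{document}
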